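\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Variation of the volume of representations]{A short proof of the
variation formula for volumes of $\SL_n(\C)$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a path of representations in $\SL_n(\C)$ of the fundamental group of
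a cusped hyperbolic three-manifold. We give a short proof of the formula of
Pitsch and Porti for the derivative of its volume. The volume is defined by
bounded cohomology. Using the symmetry given by complex conjugation, we
identify it with the imaginary part of a Chern--Simons integral plus a
quadratic term in the logarithms of the peripheral eigenvalues. The formula
then follows from Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a compact oriented three-manifold $M$, with nonempty boundary, such
that $M\setminus\partial M$ is complete hyperbolic of finite volume. Every
representation $\rho\colon\pi_1M\to\SL_n(\C)$ has a volume $\vol(\rho)$, which
Bucher, Burger and Iozzi \cite{BBI} define through bounded cohomology (see
Definition~\ref{def:vol}). For closed manifolds the volume does not change
under deformation \cite{Reznikov}. In the presence of cusps it does, and for
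$n=2$ its derivative was found by Neumann and Zagier \cite{NZ} and by Hodgson
\cite{Hodgson}. On spaces of decorated ideal triangulations the derivative was
computed by Bergeron, Falbel and Guilloux \cite{BFG} for $n=3$, and by
Dimofte, Gabella and Goncharov \cite{DGG} for all $n$. Pitsch and Porti
\cite{PP} obtained the formula for deformations of an arbitrary
representation. Our aim is to prove their theorem by a direct argument.

Write $\partial M=T_1\sqcup\dots\sqcup T_k$. Give these tori the boundary
orientation, outer normal first, and let $(l_j,m_j)$ be a positively oriented
basis of $\pi_1T_j$. Let $\rho_t\colon\pi_1M\to\SL_n(\C)$ be a differentiable
path of representations. Since commuting matrices can be triangularized
together, we may write
\begin{equation}\label{eq:periph}
\rho_t(l_j)=A_j(t)\,e^{a_j(t)}A_j(t)^{-1},\qquad
\rho_t(m_j)=A_j(t)\,e^{b_j(t)}A_j(t)^{-1},
\end{equation}
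with $A_j(t)\in\SL_n(\C)$ and with $a_j(t),b_j(t)\in\mathfrak{sl}_n(\C)$ upper
triangular. Real and imaginary parts of matrices are taken entry by entry.

\begin{theorem}[Pitsch--Porti]\label{thm:main}
If the matrices $A_j$, $a_j$, $b_j$ in \eqref{eq:periph} depend differentiably
on $t$, then so does $\vol(\rho_t)$, and
\[
\frac{d}{dt}\vol(\rho_t)=\sum_{j=1}^k
\tr\bigl(\Re b_j\,\Im\dot a_j-\Re a_j\,\Im\dot b_j\bigr).
\]
\end{theorem}

We do not assume that the derivatives are continuous, that $a_j$ and $b_j$
commute, or that $\rho_t$ is generic in any sense.

The proof in \cite{PP}, the only one we know in this generality, follows
Reznikov. It develops relative versions of the van Est isomorphism and of Fuks'
theory of variations of characteristic classes. It then uses a vanishing
theorem in Lie algebra cohomology, a classification of the forms invariant
under a Borel subgroup, and a description of bounded classes by bounded
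differential forms. We use none of these. The only results we quote are the
ones behind the definition of the volume (Proposition~\ref{prop:known}).

We write $\rho$ as the holonomy of a flat connection form $\theta$ that is
upper triangular on $\partial M$, and we show that
\begin{equation}\label{eq:CS}
\vol(\rho)=-\frac16\,\Im\int_M\tr\theta^3
-\frac12\sum_{j=1}^k\tr\bigl(\Re a_j\,\Im b_j-\Re b_j\,\Im a_j\bigr).
\end{equation}
The difficulty is to know that bounded cohomology selects exactly this boundary
term. We settle it by symmetry. The difference between the two sides of
\eqref{eq:CS} is the value on $\partial M$ of a continuous cocycle of the Borel
subgroup. This cocycle can be chosen odd under complex conjugation, and an odd
cocycle vanishes on tori (Lemma~\ref{lem:odd}).

Several ingredients come from earlier work. The differentiation of the integral
in \eqref{eq:CS} is the classical Chern--Simons computation, carried out for
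torus boundaries and $\SL_2(\C)$ by Kirk and Klassen \cite{KK}. Triangular
boundary conditions for $\PSL_2(\C)$ appear in March\'e \cite{Marche}.
Lemma~\ref{lem:PW} is an instance of the Polyakov--Wiegmann identity \cite{PW};
for $n=2$ compare Yoshida \cite{Yoshida}. Integration over affine simplices of
Hermitian matrices is Hamida's description of the Borel class \cite{Hamida}.
The forms $\omega$ and $\beta$ below, and the statement of
Proposition~\ref{prop:forms}, are those of \cite{PP}. It is also well known
that complex conjugation reverses the sign of the volume (see for example
\cite{Zickert}). We have not seen this fact used to determine the boundary
term.

First, in Section~\ref{sec:vol}, we recall the definition of the volume. Next,
in Section~\ref{sec:CS}, we prove \eqref{eq:CS}. Finally, in
Section~\ref{sec:var}, we differentiate it.

\section{The volume of a representation}\label{sec:vol}

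\subsection{Set-up and notation}

Let $G=\SL_n(\C)$, $n\ge2$, and let $B\subset G$ be the upper triangular
subgroup. Let $X$ be the convex cone of positive definite Hermitian $n\times n$
matrices, and $o\in X$ the identity matrix. The group $G$ acts properly on $X$
by $g\cdot x=gxg^\dagger$, where $g^\dagger$ is the conjugate transpose. For
$L=G$ or $B$, let $C^r(X)^L$ be the space of continuous $L$-invariant functions
$X^{r+1}\to\R$, with the usual homogeneous coboundary $\delta$.

Put $\pi=\pi_1M$. In the universal cover $\wt M$, let $\wt T_j$ be the lift of
$T_j$ with stabilizer $\pi_1T_j$. Fix a smooth triangulation of $M$ with
ordered vertices. Its fundamental chain $z$ has boundary $\sum_jz_j$, where
$z_j$ is a fundamental cycle of $T_j$.

Given $\rho\colon\pi\to G$, choose $A_j\in G$ with
$A_j^{-1}\rho(\pi_1T_j)A_j\subset B$. Since $X$ is convex, there is a
$\rho$-equivariant map $h\colon\wt M\to X$. The map
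\[
h_j=A_j^{-1}\cdot h|_{\wt T_j}
\]
is then equivariant for a representation of $\pi_1T_j$ in $B$. For
$\varphi\in C^r(X)^G$ we denote by $h^\#\varphi$ the singular cochain on $M$
that evaluates $\varphi$ at the $h$-images of the vertices of a lifted simplex.
In the same way, $\varphi\in C^r(X)^B$ gives a cochain $h_j^\#\varphi$ on
$T_j$.

\subsection{Background on continuous and bounded cohomology}

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item For $L=G$ or $B$, the complex $C^*(X)^L$ computes the continuous
cohomology $\HH^*_c(L)$, and its subcomplex of bounded functions computes the
continuous bounded cohomology $\HH^*_{cb}(L)$
{\upshape\cite[Chap.~III]{Guichardet}, \cite[\S7.4]{Monod}}.
\item Amenable groups, such as $B$ and $\Z^2$, have trivial continuous bounded
cohomology in positive degrees {\upshape\cite[\S7.5]{Monod}}.
\item There is a unique class in $\HH^3_c(G)$, the \emph{Borel class}, whose
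restriction to the upper left $\SL_2(\C)$ is given by the signed volume of
hyperbolic tetrahedra. The comparison map $\HH^3_{cb}(G)\to\HH^3_c(G)$ is an
isomorphism {\upshape\cite[\S1 and Theorem~2]{BBI}}.
\end{enumerate}
\end{proposition}

Hence there are a bounded cocycle $c\in C^3(X)^G$ representing the Borel class
and a bounded cochain $u\in C^2(X)^B$ with $\delta u=c$.

\begin{definition}\label{def:vol}
The volume of $\rho$ is
\[
\vol(\rho)=\langle h^\#c,z\rangle-\sum_{j=1}^k\langle h_j^\#u,z_j\rangle .
\]
\end{definition}

This is the definition of \cite[\S2]{BBI} and \cite[\S4]{PP}, written on
cochains. Indeed, extend the cochains $h_j^\#u$ by zero to a cochain $v$ on
$M$. Then $h^\#c-\delta v$ is a bounded relative cocycle. It represents the
pull-back of the bounded Borel class under the isomorphism
$\HH^3_b(M,\partial M)\cong\HH^3_b(M)$, and $\vol(\rho)$ is its value on
$[M,\partial M]$. In particular $\vol(\rho)$ does not depend on the choice of
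$c$, $u$, $A_j$ or $h$.

\section{The volume as a Chern--Simons integral}\label{sec:CS}

\subsection{A relative cocycle}

Products of matrix-valued forms are wedge products. The trace of a product of
three matrix-valued one-forms is invariant under cyclic permutation. On $X$
consider the $G$-invariant form
\[
\omega=\frac{i}{12}\tr\bigl((x^{-1}dx)^3\bigr).
\]
On $\GL_n(\C)$ put $\pr(g)=gg^\dagger\in X$ and
\[
\theta=g^{-1}dg,\qquad
\eta_{pq}=\frac i4\,\theta_{pq}\wedge\overline{\theta_{pq}}
=\frac12\,\Re\theta_{pq}\wedge\Im\theta_{pq}.
\]

\begin{lemma}\label{lem:PW}
$\pr^*\omega=-\frac16\,\Im\tr\theta^3-d\sum_{p,q}\eta_{pq}$.
\end{lemma}

\begin{proof}
For $x=gg^\dagger$ we have
$x^{-1}dx=(g^\dagger)^{-1}(\theta+\theta^\dagger)g^\dagger$. Moreover
$d\theta=-\theta^2$, $d\theta^\dagger=(\theta^\dagger)^2$ and
$\tr(\theta^\dagger)^3=-\overline{\tr\theta^3}$. Therefore
\[
\tr(\theta+\theta^\dagger)^3
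=2i\,\Im\tr\theta^3
+3\tr\bigl(\theta^2\theta^\dagger+\theta(\theta^\dagger)^2\bigr)
=2i\,\Im\tr\theta^3-3\,d\tr(\theta\theta^\dagger).
\]
Multiply by $i/12$.
\end{proof}

Let $\tau(x)=\overline x$ be complex conjugation on $X$. We call a form or a
cochain on $X$ \emph{odd} if $\tau^*$ changes its sign.

\begin{lemma}\label{lem:beta}
There is an odd $B$-invariant two-form $\beta$ on $X$ such that
$d\beta=\omega$ and such that, on the group of invertible upper triangular
matrices, $\pr^*\beta=-\sum_{p<q}\eta_{pq}$.
\end{lemma}

\begin{proof}
By Gram--Schmidt, $\pr$ identifies $X$ with the quotient of this group by the
diagonal unitary matrices. Multiplying $g$ on the right by a function with
diagonal unitary values multiplies each $\theta_{pq}$, $p<q$, by a function of
modulus one. So $-\sum_{p<q}\eta_{pq}$ descends to a form $\beta$ on $X$. It is
$B$-invariant because $\theta$ is left invariant. It is odd because
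$g\mapsto\overline g$ fixes $\Re\theta$ and changes the sign of $\Im\theta$.

On upper triangular matrices $\theta$ is upper triangular and
$\theta^2=-d\theta$ has zero diagonal. Thus $\tr\theta^3=0$, the forms
$\eta_{pp}$ are closed, and $\eta_{pq}=0$ for $p>q$. Lemma~\ref{lem:PW} now
gives $d\beta=\omega$.
\end{proof}

For an $r$-form $\alpha$ on $X$, let $I\alpha(x_0,\dots,x_r)$ be the integral
of $\alpha$ over the affine simplex with vertices $x_0,\dots,x_r$. The operator
$I$ commutes with $G$ and $\tau$, and $\delta I=Id$ by Stokes' theorem. So
$I\omega\in C^3(X)^G$ and $I\beta\in C^2(X)^B$ are odd, and
$\delta I\beta=I\omega$.

\begin{lemma}\label{lem:Borel}
The cocycle $I\omega$ represents the Borel class.
\end{lemma}

\begin{proof}
The embedding $x\mapsto\diag(x,1,\dots,1)$ is affine and preserves $\omega$, so
we may assume $n=2$. Write $x=gg^\dagger$ with
$g=\mu\left(\begin{smallmatrix}r&w\\0&1\end{smallmatrix}\right)$, where
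$\mu,r>0$ and $w\in\C$. Then $x\mapsto(w,r)$ is the radial projection onto the
hyperboloid $\det x=1$, in upper half-space coordinates, and it sends affine
simplices to geodesic ones. Since $\theta_{12}=dw/r$,
\[
\beta=-\frac{d\Re w\wedge d\Im w}{2r^2},\qquad
\omega=\frac{d\Re w\wedge d\Im w\wedge dr}{r^3}.
\]
The last form is the hyperbolic volume form.
\end{proof}

\subsection{The boundary term}

The next lemma is the key step.

\begin{lemma}\label{lem:odd}
If $\kappa\in C^2(X)^B$ is an odd cocycle, then
$\langle h_j^\#\kappa,z_j\rangle=0$.
\end{lemma}

\begin{proof}
Let $g,g'\in B$ be the images of $l_j,m_j$ under $A_j^{-1}\rho A_j$. The
cohomology class of $h_j^\#\kappa$ does not depend on the equivariant map
$h_j$. Cutting the torus into two triangles, we get for \emph{every} $x\in X$
\[
\langle h_j^\#\kappa,z_j\rangle
=\kappa(x,\,g\cdot x,\,gg'\cdot x)-\kappa(x,\,g'\cdot x,\,gg'\cdot x).
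\]
Take $x=E\cdot o$ with
$E=\diag(\lambda^{n-1},\lambda^{n-3},\dots,\lambda^{1-n})\in B$. By
$B$-invariance, we may replace $(x,g,g')$ with $(o,E^{-1}gE,E^{-1}g'E)$. As
$\lambda\to+\infty$, these two conjugates converge to the diagonal parts of $g$
and $g'$. So all the arguments of $\kappa$ converge to real diagonal matrices.
These are fixed by $\tau$, so the odd function $\kappa$ vanishes on them. The
lemma follows by continuity.
\end{proof}

\begin{proposition}\label{prop:forms}
For every smooth $\rho$-equivariant map $h\colon\wt M\to X$,
\[
\vol(\rho)=\int_Mh^*\omega-\sum_{j=1}^k\int_{T_j}h_j^*\beta .
\]
\end{proposition}

\begin{proof}
Call the right-hand side $W(h)$. Let $h'$ be the map that agrees with $h$ on
the vertices of $\wt M$ and is affine on each simplex. Apply Stokes' theorem to
the equivariant homotopy $H=(1-s)h+sh'$. As $d\omega=0$, the integral over $M$
changes by $\sum_j\int_{[0,1]\times T_j}H^*\omega$. As $\omega$ is
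$G$-invariant and equals $d\beta$, the sum of the boundary integrals changes by
the same amount. Hence
\begin{equation}\label{eq:W}
W(h)=W(h')=\langle h^\#I\omega,z\rangle-\sum_j\langle h_j^\#I\beta,z_j\rangle .
\end{equation}

By Lemma~\ref{lem:Borel} there is $f\in C^2(X)^G$ with
\[
c=I\omega-\delta f,\qquad \delta u=c .
\]
Complex conjugation preserves $G$ and $B$, and
$\tau(g\cdot x)=\overline g\cdot\tau(x)$. So taking the odd part
$\frac12(\varphi-\tau^*\varphi)$ of a cochain preserves invariance and
boundedness. Since $I\omega$ is odd, the odd parts of $c$, $f$, $u$ satisfy the
same two equations. We may therefore use them in Definition~\ref{def:vol}, and
assume that $c$, $f$, $u$ are odd. Then
\[
\kappa=I\beta-f-u\in C^2(X)^B
\]
is an odd cocycle. Since
$\langle h^\#\delta f,z\rangle=\sum_j\langle h_j^\#f,z_j\rangle$,
Definition~\ref{def:vol} and \eqref{eq:W} give
\[
\vol(\rho)-W(h)=\sum_j\langle h_j^\#\kappa,z_j\rangle ,
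\]
which is zero by Lemma~\ref{lem:odd}.
\end{proof}

\begin{remark}
The injectivity in Proposition~\ref{prop:known}(3) served only to make $c$ odd,
and it can be avoided. For arbitrary $c,f,u$, the limit in Lemma~\ref{lem:odd}
is a value of
\[
Q(a,b)=\kappa(o,e^a\cdot o,e^{a+b}\cdot o)-\kappa(o,e^b\cdot o,e^{a+b}\cdot o),
\]
with $a,b$ real, diagonal and traceless. As the commutator pairing of a
continuous two-cocycle, $Q$ is bilinear and alternating. Now $I\beta$ vanishes
on diagonal matrices, $u$ is bounded, and $f$ is invariant under permutations
of the coordinates. So a permutation changes $Q$ by a bounded bilinear form,
that is, not at all. An alternating form invariant under all transpositions
vanishes on each pair of projected coordinate vectors, so $Q=0$.
\end{remark}

\subsection{Developing maps}

Let $\rho$, $A_j$, $a_j$, $b_j$ be as in \eqref{eq:periph}, for a single value
of $t$. If $D\colon\wt M\to\GL_n(\C)$ is smooth and $\rho$-equivariant, then
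$D^{-1}dD$ descends to $M$. From now on $\theta$ denotes this form, and
$\eta_{pq}$ the corresponding two-forms on $M$. Suppose that $A_j^{-1}D$ is
upper triangular on $\wt T_j$. Then $\theta$ is upper triangular on $T_j$, and
there $\theta_{pp}=d\log(A_j^{-1}D)_{pp}$ is closed, with periods
\begin{equation}\label{eq:periods}
\int_{l_j}\theta_{pp}\equiv(a_j)_{pp},\qquad
\int_{m_j}\theta_{pp}\equiv(b_j)_{pp}\pmod{2\pi i\Z}.
\end{equation}
We call $D$ \emph{adapted} if, for all $j$, the map $A_j^{-1}D$ is upper
triangular on $\wt T_j$ and the congruences \eqref{eq:periods} are equalities.
Recall that closed one-forms on $T_j$ satisfy
\begin{equation}\label{eq:bilinear}
\int_{T_j}\xi\wedge\xi'=\int_{l_j}\xi\int_{m_j}\xi'-\int_{m_j}\xi\int_{l_j}\xi'.
\end{equation}

\begin{corollary}\label{cor:CS}
Formula \eqref{eq:CS} holds for every adapted map $D$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:forms} to $h=DD^\dagger$. By Lemma~\ref{lem:PW} and
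Stokes' theorem,
\[
\int_Mh^*\omega=-\frac16\,\Im\int_M\tr\theta^3
-\int_{\partial M}\sum_{p\le q}\eta_{pq}.
\]
Since $h_j=\pr(A_j^{-1}D)$, Lemma~\ref{lem:beta} gives
$h_j^*\beta=-\sum_{p<q}\eta_{pq}$. The off-diagonal terms cancel, and
\eqref{eq:bilinear} evaluates the remaining integrals $\int_{T_j}\eta_{pp}$.
\end{proof}

\section{The variation formula}\label{sec:var}

It suffices to prove Theorem~\ref{thm:main} at $t=0$.

\subsection{Deforming the developing map}

\begin{lemma}\label{lem:family}
For $t$ near $0$ there are adapted maps $D_t$ for $\rho_t$ such that
$\theta_t=D_t^{-1}dD_t$ is a differentiable path in the Banach space of
matrix-valued one-forms of class $C^1$ on $M$.
\end{lemma}

\begin{proof}
We start with $D_0$. Identify $\wt T_j$ with $\R^2$ so that $l_j,m_j$ are the
unit translations. There is an $A_j(0)^{-1}\rho_0A_j(0)$-equivariant map
$\R^2\to B$ whose value at $(y_1,y_2)$ has the same diagonal as
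$\exp(y_1a_j(0)+y_2b_j(0))$, because such a map is a section of a bundle of
affine spaces over $T_j$. Multiplying on the left by $A_j(0)$ defines $D_0$ on
$\wt T_j$, and equivariance defines it on $\partial\wt M$. As $G$ is
$2$-connected and $\dim M=3$, it extends to a smooth equivariant map
$D_0\colon\wt M\to G$, which is adapted.

Choose smooth compactly supported functions $\chi_0,\dots,\chi_k\ge0$ on
$\wt M$ whose $\pi$-translates together form a partition of unity. We take
$\chi_0$ supported in the interior, and $\chi_j$ supported in a collar of
$\wt T_j$ for $j\ge1$. Let $A_0(t)$ be the identity matrix, and set
\[
D_t(y)=\sum_{j=0}^k\sum_{\gamma\in\pi}
\chi_j(\gamma^{-1}y)\;\rho_t(\gamma)\,A_j(t)A_j(0)^{-1}D_0(\gamma^{-1}y).
\]
This map is $\rho_t$-equivariant and equals $D_0$ at $t=0$. On a compact
fundamental domain it is a finite linear combination of fixed smooth functions,
with coefficients differentiable in $t$. Hence $D_t$ is invertible for small
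$t$, and $\theta_t$ is differentiable in the stated sense.

For $y\in\wt T_j$, only the terms with index $j$ and with $\gamma\in\pi_1T_j$
are nonzero. So $A_j(t)^{-1}D_t(y)$ is a linear combination of products
\[
\bigl(A_j(t)^{-1}\rho_t(\gamma)A_j(t)\bigr)
\bigl(A_j(0)^{-1}D_0(\gamma^{-1}y)\bigr)
\]
of upper triangular matrices. Finally, both sides of \eqref{eq:periods} are
continuous in $t$ and agree at $t=0$, so they agree for all small $t$.
\end{proof}

\subsection{The derivative is a boundary integral}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:family} and Corollary~\ref{cor:CS}, $\vol(\rho_t)$ is given
by \eqref{eq:CS} with $\theta=\theta_t$. It is therefore differentiable, and we
may differentiate under the integral sign. From $d\theta=-\theta^2$ we get
$d\dot\theta=-\dot\theta\theta-\theta\dot\theta$, whence
\[
d\tr(\theta\dot\theta)
=-\tr(\theta^2\dot\theta)+\tr(\theta\dot\theta\theta)+\tr(\theta^2\dot\theta)
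=\tr(\theta^2\dot\theta)=\frac13\,\frac{d}{dt}\tr\theta^3 .
\]
On $\partial M$ both $\theta$ and $\dot\theta$ are upper triangular, so there
$\tr(\theta\dot\theta)=\sum_p\theta_{pp}\wedge\dot\theta_{pp}$. Stokes' theorem
and \eqref{eq:bilinear} give
\begin{equation}\label{eq:KK}
\frac{d}{dt}\int_M\tr\theta^3=3\sum_{j=1}^k\tr(a_j\dot b_j-b_j\dot a_j).
\end{equation}
Dropping the index $j$, the contribution of one torus to the derivative of
\eqref{eq:CS} is thus
\begin{multline*}
-\frac12\tr\bigl(\Re a\,\Im\dot b+\Im a\,\Re\dot b
-\Re b\,\Im\dot a-\Im b\,\Re\dot a\bigr)\\
-\frac12\tr\bigl(\Re\dot a\,\Im b+\Re a\,\Im\dot b
-\Re\dot b\,\Im a-\Re b\,\Im\dot a\bigr)
=\tr\bigl(\Re b\,\Im\dot a-\Re a\,\Im\dot b\bigr).\qedhere
\end{multline*}
\end{proof}

\subsection{Relation to earlier formulas}

For $n=2$, equation \eqref{eq:KK} is the type of formula found for the
Chern--Simons invariant in \cite{KK}. If the diagonal entries of $a_j$ and
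$b_j$ are $\pm\frac12(\ell_1+i\vartheta_1)$ and
$\pm\frac12(\ell_2+i\vartheta_2)$, then $T_j$ contributes
$\frac12(\ell_2\dot\vartheta_1-\ell_1\dot\vartheta_2)$ to the derivative of the
volume, in agreement with Hodgson \cite{Hodgson}. For the translation of
Theorem~\ref{thm:main} into the coordinates of \cite{BFG} and \cite{DGG} we
refer to the last section of \cite{PP}.

\end{document}
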